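\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\poly}{poly}

\title{Tensor Completion Made Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Moitra showed that an incoherent, well-conditioned $n\times n\times n$ tensor of low rank can be completed exactly from about $n^{3/2}$ random entries in nearly linear time, even if its factors are strongly correlated. We give a short proof of this theorem by means of a simpler algorithm. The algorithm fixes one linear sketch from which the tensor can be read off by a formula. It then re-estimates that sketch over and over from the same sample. Convergence follows from a single inequality, with no resampling, projection of the iterates, tensor decomposition or leave-one-out argument. The only results we import are the matrix Bernstein inequality and the standard guarantee for subspace iteration.
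\end{abstract}

\section{Introduction}

Tensor completion asks us to fill in a low-rank tensor after seeing a small random set of its entries. The hidden tensor has the form
\[
T=\sum_{i=1}^r \sigma_i\, x_i\otimes y_i\otimes z_i
\]
for unit vectors $x_i,y_i,z_i\in\R^n$, and we see each entry independently with probability $p$. Liu and Moitra \cite{LM} proved that $p\approx n^{-3/2}$ suffices to recover $T$ exactly in nearly linear time, with no orthogonality assumption on the factors. In this paper we prove their theorem in a few pages, including the initialization and the running time.

\subsection{Prior Results}

Barak and Moitra \cite{BM} obtained approximate completion from about $n^{3/2}$ entries, and gave evidence that efficient algorithms need this many. Exact completion was achieved for orthogonal factors by Jain and Oh \cite{JO} and by Potechin and Steurer \cite{PS}, and for nearly orthogonal factors by Cai et al.\ \cite{CLPC}. Xia and Yuan \cite{XY} allowed general factors but did not bound the number of iterations.

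The proof of Liu and Moitra starts from the spectral estimate of Montanari and Sun \cite{MS}. It runs a Kronecker variant of alternating minimization with a fresh sample in each round, tracking both principal angles and incoherence. It then fits a tensor by least squares, decomposes it using a robust analysis of Jennrich's algorithm, and shows that a final optimization problem is strongly convex.

Two later papers give guarantees of the same kind, with much better polynomial factors. Tong et al.\ \cite{Tong} analyze scaled gradient descent. They project the factors after every step to keep them incoherent, and they measure progress up to a change of basis in each mode. Wang, Chen and Wei \cite{WCW} analyze Riemannian gradient descent. They use a leave-one-out induction for $O(\log n)$ steps, after which the iterate lies in a tiny ball where a second argument takes over. Much of the work in all three proofs goes into controlling subspaces that move from step to step.

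\begin{question}
Can exact completion be proved without tracking subspaces from one iteration to the next?
\end{question}

\subsection{Our Results}

We show that it can.

\begin{theorem}[Informal version of Theorem \ref{thm:main} and Corollary \ref{cor:LM}]
A low-rank, incoherent, well-conditioned tensor with robustly linearly independent factors can be completed exactly, in time nearly linear in the number of observations, once $p\ge \poly(r,\log n)/n^{3/2}$. The dependence on the other parameters is also polynomial.
\end{theorem}

This is the main theorem of \cite{LM}, with the same hypotheses, sampling probability, success probability, form of running time and meaning of ``exact''. The algorithm that achieves it is different, and we make no claim about Kronecker alternating minimization itself. We have not optimized the exponents, which are better than those of \cite{LM} and far worse than those of \cite{Tong,WCW}. The proof has three parts.

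\begin{enumerate}
\item[(1)] \textbf{One rough spectral step} fixes a linear sketch of $T$. As in \cite{MS,XY} we estimate the Gram matrix of an unfolding, and as in \cite{LM} we zero out heavy rows. Decoupling with two independent samples makes the estimate a direct consequence of Bernstein's inequality.
\item[(2)] \textbf{A formula} recovers $T$ from its sketch. It is due to Caiafa and Cichocki \cite{CC}; see also \cite{Zhang,BR}. We reprove it in a few lines.
\item[(3)] \textbf{One inequality} shows that the estimated sketch converges to the true one. Our update samples only the residual, a device familiar from singular value projection \cite{JMD} and the golfing scheme \cite{Gross}. Our concentration lemma is a variant of the tangent space estimate of Cand\`es and Recht \cite{CR}, proved as in \cite{Recht}.
\end{enumerate}

Yu and Xi \cite{YX} also use fixed vectors that merely correlate with the factors, given as side information, for approximate completion. What we believe is new here is the iteration on a fixed sketch and its analysis. In particular, a single step reaches the region of local convergence, which replaces the whole first phase of \cite{LM} or \cite{WCW}.

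\section{Preliminaries}

\subsection{Model and Assumptions}\label{sec:model}

We use the model of \cite{LM}. The weights satisfy $\sigma_1\ge\dots\ge\sigma_r>0$. The matrix with columns $x_1,\dots,x_r$ has the following two properties, as do the matrices formed by the $y_i$ and by the $z_i$.
\begin{itemize}
\item \textbf{Robust linear independence:} its smallest singular value is at least $c$.
\item \textbf{Incoherence:} every standard basis vector has a projection of length at most $\sqrt{\mu r/n}$ onto its column space.
\end{itemize}
Necessarily $c\le1\le\mu$. As in \cite{LM}, the algorithm may use $p$, $r$ and bounds on the other parameters. We assume $n\ge3$, and logarithms are natural.

\subsection{Technical Overview}

\paragraph{Estimating a Fixed Sketch.}
We find a linear map $\cL$ and a decoder $\phi$ with $\phi(\cL T)=T$. Each coordinate of $\cL T$ is a weighted average of at least $n^2$ entries of $T$. We see about $\sqrt n$ or more of them, so we can estimate it with error $\eta\approx n^{-1/4}$. Once we have an approximation $T_t$ we can do better: compute $\cL T_t$ exactly, and use the sample only for $\cL(T-T_t)$. Decoding the sum gives $T_{t+1}$.

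\paragraph{Why One Sample Is Enough.}
Let $h_t$ be the error in the sketch, with root mean square $\norm{h_t}_2$ and maximum $\norm{h_t}_\infty$. Expanding $\phi$ around the true sketch gives
\[
\norm{h_{t+1}}_2\lesssim(\eta+\norm{h_t}_\infty)\,\norm{h_t}_2 .
\]
This holds even though $h_t$ depends on the sample. We start with $\norm{h_0}_\infty\lesssim\eta$, so $\norm{h_1}_2\lesssim\eta^2$, and this is below $n^{-1/2}$ precisely when $p$ is above $n^{-3/2}$. Every sketch satisfies $\norm h_\infty\le\sqrt n\norm h_2$. From then on the inequality is therefore a contraction.

\subsection{Basic Facts}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\norm\cdot$ for the operator norm, $s_j(\cdot)$ for the $j$th largest singular value, and $\avg$ for a uniform average over indices. Entries of a tensor $X$ are indexed by $\omega=(i,j,k)$, and $\norm X_\infty=\max_\omega|X_\omega|$. The unfolding $X_{(m)}$ has its rows indexed by the $m$th coordinate and its columns by the other two, in order. For an $r\times r\times r$ tensor $G$ we put $G(\alpha,\beta,\gamma)=\alpha^\top G_{(1)}(\beta\otimes\gamma)$. Products of tensors are entrywise.

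The proof uses only one consequence of the model.

\begin{definition}
Let $K\ge\max(r,100\log n)$, so that $K>100$. A nonzero tensor $T$ is \emph{$K$-regular} if each unfolding has rank $r$ and $s_r(T_{(m)})\ge n^{3/2}\norm T_\infty/K$.
\end{definition}

\begin{claim}\label{claim:regular}
If $n\ge e^{10}$, a tensor as in Section \ref{sec:model} is $K$-regular for $K=\big(\frac{\mu r\log n}{c}\cdot\frac{\sigma_1}{\sigma_r}\big)^3$.
\end{claim}
\begin{proof}
Clearly $K\ge\max(r,100\log n)$. The coordinates of the factors are at most $\sqrt{\mu r/n}$ in magnitude, so $n^{3/2}\norm T_\infty\le r\sigma_1(\mu r)^{3/2}\le Kc^3\sigma_r$. Next, $T_{(1)}=\sum_i\sigma_ix_i(y_i\otimes z_i)^\top$. The vectors $y_i\otimes z_i$ are distinct columns of a Kronecker product whose smallest singular value is at least $c^2$. Hence $T_{(1)}$ has rank $r$ and $s_r(T_{(1)})\ge c^3\sigma_r$. The other modes are the same.
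\end{proof}

We import two standard results.

\begin{fact}[Matrix Bernstein {\cite[Theorem 6.1.1]{Tropp}}]\label{fact:bernstein}
Let $S_1,S_2,\dots$ be finitely many independent, mean zero, random $d_1\times d_2$ matrices with $\norm{S_i}\le R$. Suppose $\norm{\sum\E S_iS_i^\top}\le\nu$ and $\norm{\sum\E S_i^\top S_i}\le\nu$. Then for $\lambda>0$,
\[
\Pr\Big[\Big\lVert\sum S_i\Big\rVert\ge\lambda\Big]\le(d_1+d_2)\exp\Big(-\frac{\lambda^2/2}{\nu+R\lambda/3}\Big).
\]
\end{fact}

\begin{fact}[Subspace iteration; {\cite[Algorithm 1]{MM}} with $\epsilon=1/2$]\label{fact:power}
Given $P\in\R^{n\times n}$, randomized subspace iteration returns $Z\in\R^{n\times r}$ with orthonormal columns such that $\norm{(I-ZZ^\top)P}\le2s_{r+1}(P)$ with probability at least $0.99$. It multiplies $O(r\log n)$ vectors by $P$ or $P^\top$ and uses $O(nr^2\log n)$ further operations.
\end{fact}

\subsection{Sampling Model}

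A \emph{mask of rate $q$} is a random tensor $\xi$ with independent entries, each equal to $1/q$ with probability $q$ and to $0$ otherwise.

If $3q\le p$, we can draw three independent masks of rate $q$ that are supported on observed entries. Independently for each observed entry, choose each nonempty set $J\subseteq\{1,2,3\}$ with probability $q^{|J|}(1-q)^{3-|J|}/p$, and choose $J=\emptyset$ otherwise. This is possible because the listed probabilities sum to at most $3q/p$. Then put the entry in the supports of the masks indexed by $J$.

\begin{claim}\label{claim:conc}
Let $\xi$ be a mask of rate $q$. Let $F_\omega$ be fixed $d_1\times d_2$ matrices with $\norm{F_\omega}\le R$, $\norm{\sum F_\omega F_\omega^\top}\le\nu$ and $\norm{\sum F_\omega^\top F_\omega}\le\nu$. Except with probability $(d_1+d_2)n^{-50}$,
\[
\Big\lVert\sum_\omega(\xi_\omega-1)F_\omega\Big\rVert\le\sqrt{K\nu/q}+KR/q .
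\]
In particular, any $a$ fixed entries of $\xi$ sum to at most $2(a+K/q)$, except with probability $2n^{-50}$.
\end{claim}
\begin{proof}
We have $|\xi_\omega-1|\le1/q$ and $\E(\xi_\omega-1)^2\le1/q$, so Fact \ref{fact:bernstein} applies with $R/q$ and $\nu/q$. At the stated threshold its exponential factor is at most $e^{-K/2}\le n^{-50}$. For the last statement take $F_\omega\in\{0,1\}$, $R=1$ and $\nu=a$.
\end{proof}

We will apply this claim fewer than $10n^2$ times, always with $d_1+d_2\le8n^3$. The failure probabilities add up to less than $0.001$. We say that these events hold \emph{with high probability}.

\section{Our Algorithm}

Let $U,V,W\in\R^{n\times r}$ be \emph{test matrices}, with rows $u_i,v_j,w_k\in\R^r$.

\begin{definition}[Sketch]
Let $\cS$ be the space of functions on $[n]^3$ of the form $f(i,j,k)=(A_i,B_j,C_k,G)$, with \emph{blocks} $A_i,B_j,C_k\in\R^{r^2}$ and $G\in\R^{r\times r\times r}$. The sketch $\cL X\in\cS$ of a tensor $X$ has blocks
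\begin{align*}
A_i&=\avg_{j,k}X_{ijk}\,v_j\otimes w_k, & B_j&=\avg_{i,k}X_{ijk}\,u_i\otimes w_k,\\
C_k&=\avg_{i,j}X_{ijk}\,u_i\otimes v_j, & G&=\avg_{i,j,k}X_{ijk}\,u_i\otimes v_j\otimes w_k .
\end{align*}
\end{definition}

\begin{definition}[Decoder]
Let $\phi$ be the rational function
\[
\phi(A,B,C,G)=G(H_1A,\,H_2B,\,H_3C),\qquad\text{where } H_m=\big(G_{(m)}G_{(m)}^\top\big)^{-1}G_{(m)} .
\]
For $f\in\cS$, let $\phi(f)$ be the tensor with entries $\phi(f(\omega))$.
\end{definition}

\begin{alg}[\textsc{Sketch Completion}]
Set $q=K^{62}/n^{3/2}$, and draw independent masks $\xi,\xi',\xi''$ of rate $q$ from the observations.
\begin{enumerate}
\item \textsc{Initialization}. Run subspace iteration on $P=(\xi'T)_{(1)}(\xi''T)_{(1)}^\top$ to get $Z\in\R^{n\times r}$. Let $U$ be $\sqrt n\,Z$ with every row of norm greater than $K^2$ set to zero. Obtain $V$ and $W$ in the same way from modes $2$ and $3$.
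\item \textsc{Refinement}. Start from $T_0=0$, and for $t=0,1,2,\dots$ set
\[
f_t=\cL\big(T_t+\xi\,(T-T_t)\big),\qquad T_{t+1}=\phi(f_t).
\]
\end{enumerate}
\end{alg}

The tensor $T_{t+1}$ is stored in the factored form given by $\phi$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $T$ be $K$-regular and let $K^{63}/n^{3/2}\le p\le1$. With probability at least $0.9$, all iterates of \textsc{Sketch Completion} are defined,
\[
\norm{T_t-T}_\infty\le2^{-t}\norm T_\infty\qquad\text{for every }t\ge1,
\]
and $T_t$ is computed in $O(pn^3+K^{65}n^{3/2}t)$ arithmetic operations.
\end{theorem}

\subsection{Exact Completion and Bit Complexity}

We interpret exact completion as in \cite[Section 3.1]{LM}. The entries of $T$ have bounded bit complexity; say they are fractions whose numerators and denominators are at most $2^b$ in magnitude. The running time may depend polynomially on $b$, but $p$ may not depend on $b$ at all. Since there is no time to list $n^3$ numbers, the output is a factored tensor whose entries round to those of $T$.

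\begin{corollary}[The theorem of Liu and Moitra]\label{cor:LM}
Let $T$ be as in Section \ref{sec:model}, and let each entry be observed independently with probability
\[
p=2\Big(\frac{\mu r\log n}{c}\cdot\frac{\sigma_1}{\sigma_r}\Big)^{300}\frac1{n^{3/2}} .
\]
With probability at least $0.9$, \textsc{Sketch Completion} recovers $T$ exactly after $3b+2$ iterations. The initialization and each iteration take time $n^{3/2}\poly(r,\log n,\sigma_1/\sigma_r,\mu,1/c)$. The same holds with $189$ in place of $300$.
\end{corollary}
\begin{proof}
For either exponent, $p\le1$ forces $n\ge(\log 3)^{126}>e^{10}$. So Claim \ref{claim:regular} applies, and $p\ge K^{63}/n^{3/2}$. By Theorem \ref{thm:main}, $\norm{T_{3b+2}-T}_\infty\le2^{-2b-2}$. Distinct fractions with denominators at most $2^b$ differ by at least $2^{-2b}$. Rounding an entry to the nearest such fraction, which continued fractions do in $O(b)$ steps, therefore gives the entry of $T$.
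\end{proof}

Long numbers are not needed in the refinement. The bounds on the sketch error in Section \ref{sec:progress} all hold with a factor of two to spare. It is thus enough to compute $f_t$ to within $2^{-t}n^{-O(1)}\norm T_\infty$, for which $O(t+\log n)$ bits of precision suffice.

\section{Outline of Proof of Theorem \ref{thm:main}}

Multiplying $T$ by a positive scalar leaves $U,V,W$ unchanged and multiplies each $T_t$ by that scalar. From now on we therefore assume that $T$ is $K$-regular with $\norm T_\infty=1$.

\begin{definition}
Let the columns of $Q_m\in\R^{n\times r}$ be an orthonormal basis for the column space of $T_{(m)}$. The matrix $U$ is \emph{good} if
\[
\norm U\le\sqrt n,\qquad \max_i|u_i|\le K^2,\qquad s_r(U^\top Q_1)\ge0.8\sqrt n .
\]
For $V$ and $W$ we use $Q_2$ and $Q_3$ instead.
\end{definition}

\begin{theorem}\label{thm:init}
With probability at least $0.96$, \textsc{Initialization} returns good $U,V,W$.
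\end{theorem}

\begin{theorem}\label{thm:refine}
Fix good $U,V,W$. With probability at least $0.99$ over $\xi$, all iterates of \textsc{Refinement} are defined and satisfy $\norm{T_t-T}_\infty\le2^{-t}$.
\end{theorem}

We prove Theorem \ref{thm:refine} in Section \ref{sec:refine} and Theorem \ref{thm:init} in Section \ref{sec:init}. The mask $\xi$ is independent of $U,V,W$. So these two theorems and the operation count in Section \ref{sec:time} prove Theorem \ref{thm:main}.

\section{Refinement}\label{sec:refine}

Throughout this section $U,V,W$ are fixed and good, and $f_*=\cL T$. We equip $\cS$ with the inner product $\langle f,g\rangle=\avg_\omega f(\omega)\cdot g(\omega)$ and its norm $\norm\cdot_2$, and we put $\norm f_\infty=\max_\omega|f(\omega)|$. Since $\norm f_2^2=\avg_i|A_i|^2+\avg_j|B_j|^2+\avg_k|C_k|^2+|G|^2$,
\begin{equation}\label{eq:norms}
\norm f_2\le\norm f_\infty\le\sqrt n\,\norm f_2 .
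\end{equation}
Let $\psi_{ijk}=(v_j\otimes w_k,\ u_i\otimes w_k,\ u_i\otimes v_j,\ u_i\otimes v_j\otimes w_k)$. Each of its four blocks has norm at most $K^6$, so $|\psi_\omega|\le K^7$. The definition of $\cL$ says that
\begin{equation}\label{eq:adjoint}
\langle g,\cL X\rangle=\avg_\omega X_\omega\,\big(g(\omega)\cdot\psi_\omega\big)\qquad\text{for all }g\in\cS .
\end{equation}

\subsection{Decoding}

We first show that the decoder is exact at the true sketch and smooth near it.

\begin{lemma}\label{lem:decode}
For each $\omega$ there is a vector $\nabla_\omega$ with $|\nabla_\omega|\le K^{11}$ such that, whenever $|x|\le K^{-4}$, the function $\phi$ is defined at $f_*(\omega)+x$ and
\[
\big|\phi(f_*(\omega)+x)-T_\omega-\nabla_\omega\cdot x\big|\le K^{14}|x|^2 .
\]
\end{lemma}
\begin{proof}
Let $Y_1=nQ_1(U^\top Q_1)^{-1}$, so that $U^\top Y_1=nI$ and $\norm{Y_1}\le1.25\sqrt n$. Define $Y_2,Y_3$ likewise from $V,W$, and call the rows of the three matrices $\alpha_i,\beta_j,\gamma_k$. The columns of $Y_m$ span the column space of $T_{(m)}$. Hence there is an $r\times r\times r$ tensor $G$ with
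\[
T_{ijk}=G(\alpha_i,\beta_j,\gamma_k),\qquad\text{that is,}\qquad T_{(1)}=Y_1G_{(1)}(Y_2\otimes Y_3)^\top .
\]
The blocks $A_i$ of $f_*$ are the rows of $n^{-2}T_{(1)}(V\otimes W)=Y_1G_{(1)}$. The last block of $f_*$ has unfolding $n^{-3}U^\top T_{(1)}(V\otimes W)=G_{(1)}$, so it equals $G$. These formulas give $|A_i|\le1$ and $|G|\le1$, because each row of $T_{(1)}$ has norm at most $n$. Regularity gives
\[
n^{3/2}/K\le s_r(T_{(1)})\le1.25^3\,n^{3/2}s_r(G_{(1)}),\qquad\text{so}\qquad s_r(G_{(1)})\ge\frac1{2K}.
\]
Thus $H_1$ is defined and $H_1A_i=H_1G_{(1)}^\top\alpha_i=\alpha_i$. All of this holds in the other two modes as well, and so $\phi(f_*(\omega))=T_\omega$.

Now fix a real unit vector $e$, and consider the rational function $F(\lambda)=\phi(f_*(\omega)+\lambda e)$ on the complex disc $|\lambda|\le K^{-3}$. On this disc each block has norm at most $1.01$. Each matrix $G_{(m)}G_{(m)}^\top$ has smallest singular value at least $1/(4K^2)$ at $\lambda=0$, and it moves by at most $3|\lambda|\le1/(8K^2)$. So it stays invertible, with an inverse of norm at most $8K^2$. Hence $F$ is holomorphic on the disc, and
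\[
|F(\lambda)|\le1.01^7(8K^2)^3\le K^8/2 .
\]
By Cauchy's estimate, the $j$th Taylor coefficient of $F$ is at most $K^{8+3j}/2$ in magnitude. The case $j=1$ bounds the gradient $\nabla_\omega$ of $\phi$ at $f_*(\omega)$. For $|\lambda|\le K^{-4}$, the terms with $j\ge2$ sum to at most $K^{14}|\lambda|^2$.
\end{proof}

\subsection{Concentration}

Put $\eta=K^{-30}n^{-1/4}$. Our choice of $q$ gives $\sqrt{K/(qn^2)}+K/(qn^2)\le\eta$. The next lemma contains everything we need to know about the mask.

\begin{lemma}\label{lem:mask}
With high probability, the following hold simultaneously for all $g,h\in\cS$:
\begin{enumerate}
\item[(a)] $\avg_\omega\xi_\omega|g(\omega)|^2\le2\norm g_2^2$;
\item[(b)] $\big|\avg_\omega(\xi_\omega-1)\,(g(\omega)\cdot\psi_\omega)\,(\nabla_\omega\cdot h(\omega))\big|\le K^{18}\eta\,\norm g_2\norm h_2$;
\item[(c)] $\norm{\cL((\xi-1)T)}_\infty\le K^7\eta$.
\end{enumerate}
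\end{lemma}
\begin{proof}
Let $E_\omega$ be the matrix of the evaluation map $g\mapsto g(\omega)$ in an orthonormal basis of $\cS$, a space of dimension at most $4n^3$. Then $\avg_\omega E_\omega^\top E_\omega=I$, and $\norm{E_\omega}^2\le n$ by \eqref{eq:norms}. Given fixed matrices $D_\omega$ of norm at most $1$, set $F_\omega=n^{-3}E_\omega^\top D_\omega E_\omega$. Then $\norm{F_\omega}\le n^{-2}$, and both $F_\omega F_\omega^\top$ and $F_\omega^\top F_\omega$ are $\preceq n^{-5}E_\omega^\top E_\omega$. Claim \ref{claim:conc} with $R=\nu=n^{-2}$ gives
\[
\big|\avg_\omega(\xi_\omega-1)\,g(\omega)^\top D_\omega h(\omega)\big|\le\eta\norm g_2\norm h_2\qquad\text{for all }g,h\in\cS .
\]
Take $D_\omega=I$ for (a), and $D_\omega=K^{-18}\psi_\omega\nabla_\omega^\top$ for (b). Neither choice depends on $\xi$.

For (c), each of the $3n+1$ blocks of $\cL((\xi-1)T)$ is an average, over at least $n^2$ entries $\omega$, of $\xi_\omega-1$ times a fixed vector of norm at most $K^6$. Claim \ref{claim:conc} with $R=K^6n^{-2}$ and $\nu=K^{12}n^{-2}$ bounds its norm by $K^6\eta$. Four blocks together have norm at most $2K^6\eta$.
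\end{proof}

\subsection{Progress Measure}\label{sec:progress}

The rest of the argument is deterministic.

\begin{proof}[Proof of Theorem \ref{thm:refine}]
Assume the conclusions of Lemma \ref{lem:mask}. By the update rule, the error in the sketch is
\[
h_t:=f_t-f_*=\cL\big((\xi-1)(T-T_t)\big).
\]
Suppose that $\norm{h_t}_\infty\le K^{-4}$. By Lemma \ref{lem:decode}, $T_{t+1}$ is defined and
\begin{equation}\label{eq:taylor}
(T_{t+1}-T)_\omega=\nabla_\omega\cdot h_t(\omega)+\rho_\omega,\qquad|\rho_\omega|\le K^{14}\norm{h_t}_\infty|h_t(\omega)| .
\end{equation}
Take $g\in\cS$ with $\norm g_2=1$, and expand $\langle g,h_{t+1}\rangle$ using \eqref{eq:adjoint} and \eqref{eq:taylor}. We bound the linear part by (b), and for the remainder we use $|\xi_\omega-1|\le\xi_\omega+1$. This gives
\[
|\langle g,h_{t+1}\rangle|\le K^{18}\eta\norm{h_t}_2+K^{21}\norm{h_t}_\infty\avg_\omega(\xi_\omega+1)|g(\omega)|\,|h_t(\omega)| .
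\]
By Cauchy--Schwarz and (a), the last average is at most $3\norm{h_t}_2$. We conclude that
\begin{equation}\label{eq:key}
\norm{h_{t+1}}_2\le K^{22}\big(\eta+\norm{h_t}_\infty\big)\norm{h_t}_2\qquad\text{whenever }\norm{h_t}_\infty\le K^{-4}.
\end{equation}

We claim that $\norm{h_t}_2\le2^{-t}K^{-23}n^{-1/2}$ for all $t\ge1$. By (c), $\norm{h_0}_2\le\norm{h_0}_\infty\le K^7\eta\le K^{-23}$. So \eqref{eq:key} gives
\[
\norm{h_1}_2\le2K^{36}\eta^2=2K^{-24}n^{-1/2},
\]
which proves the claim for $t=1$. If the claim holds for $t$, then $\norm{h_t}_\infty\le K^{-23}$ by \eqref{eq:norms}. Now \eqref{eq:key} gives $\norm{h_{t+1}}_2\le(2/K)\norm{h_t}_2$, which proves it for $t+1$.

Thus $\norm{h_t}_\infty\le2^{-t}K^{-23}$ for all $t\ge0$, and \eqref{eq:taylor} gives $\norm{T_{t+1}-T}_\infty\le2K^{11}\norm{h_t}_\infty\le2^{-t-1}$.
\end{proof}

\section{Initialization}\label{sec:init}

We treat mode $1$; the other two are identical. Let $M,M',M''$ be the mode $1$ unfoldings of $T$, $\xi'T$ and $\xi''T$, so that $P=M'M''^\top$.

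\begin{lemma}\label{lem:gram}
With high probability, $\norm{P-MM^\top}\le n^3/K^3$.
\end{lemma}
\begin{proof}
Let $\tau=2(n+K/q)$. Call an $n\times n^2$ matrix $N$ \emph{light} if the absolute values of its entries sum to at most $4n^2$ in every row and to at most $\tau$ in every column. Then $\norm N^2\le4n^2\tau$, since the squared operator norm is at most the product of these two bounds. The matrix $M$ is light. By Claim \ref{claim:conc} and $K/q\le n^2$, so is $M''$ with high probability.

Fix a light matrix $N$ with columns $N_l$, and let $e_i$ be the standard basis of $\R^n$. Then
\[
(M'-M)N^\top=\sum_{i,l}(\xi'_{il}-1)F_{il},\qquad\text{where }F_{il}=M_{il}\,e_iN_l^\top .
\]
We have $\norm{F_{il}}\le\tau$, $\sum F_{il}F_{il}^\top\preceq|N|^2I$ and $\sum F_{il}^\top F_{il}\preceq nNN^\top$. Both sums have norm at most $n\norm N^2\le4n^3\tau$. By Claim \ref{claim:conc}, with high probability
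\[
\norm{(M'-M)N^\top}\le n^3\big(2\sqrt\theta+\theta\big),\qquad\text{where }\theta=\frac{K\tau}{qn^3}=\frac{2K}{qn^2}+\frac{2K^2}{q^2n^3}\le K^{-60}.
\]
Finally, write
\[
P-MM^\top=(M'-M)M''^\top+\big((M''-M)M^\top\big)^\top .
\]
The bound above applies to the first term after conditioning on $\xi''$. It applies to the second with $\xi''$ in place of $\xi'$ and $N=M$. The total is at most $6K^{-30}n^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:init}]
With probability at least $0.96$, the conclusions of Lemma \ref{lem:gram} and Fact \ref{fact:power} hold in all three modes. The first two conditions for $U$ to be good hold by construction, so we check the third.

Write $M=Q\Sigma O^\top$ for the rank $r$ singular value decomposition. We may take $Q_1=Q$, and regularity gives $\norm{\Sigma^{-1}}\le Kn^{-3/2}$. As $MM^\top$ has rank $r$, Lemma \ref{lem:gram} gives $s_{r+1}(P)\le n^3/K^3$. Therefore $\norm{(I-ZZ^\top)MM^\top}\le3n^3/K^3$. Since $Q=MM^\top Q\Sigma^{-2}$, we get $\norm{(I-ZZ^\top)Q}\le3/K$, and so $s_r(Z^\top Q)\ge0.97$.

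It remains to account for the rows set to zero. There are at most $rn/K^4\le n/K^3$ of them, because $|Z|^2=r$. Every row of $Q=MO\Sigma^{-1}$ has norm at most $K/\sqrt n$. The corresponding rows of $Q$ thus form a matrix of Frobenius norm at most $K^{-1/2}\le0.1$. Zeroing these rows of $Z$ changes $Z^\top Q$ by at most $0.1$ in operator norm, and hence $s_r(U^\top Q)\ge0.87\sqrt n$.
\end{proof}

\section{Nearly Linear Time Implementation}\label{sec:time}

By Claim \ref{claim:conc}, with high probability there are at most $4pn^3$ observations, and each mask has at most $4qn^3=4K^{62}n^{3/2}$ nonzero entries. We draw the masks in one pass over the observations.

For \textsc{Initialization} we never form $P$. After sorting the nonzero entries of $M'$ and $M''$ by column, we can multiply a vector by $P$ or $P^\top$ in $O(qn^3)$ operations. By Fact \ref{fact:power}, this phase costs $O(K^{64}n^{3/2})$.

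For \textsc{Refinement} we store $T_t$ as a core $G$ and three $n\times r$ matrices $X_1,X_2,X_3$. Their rows are $H_1A_i$, $H_2B_j$ and $H_3C_k$, computed from $f_{t-1}$ in $O(nr^3)$ operations. One entry of $T_t$ then costs $O(r^3)$, so the sparse term $\cL(\xi(T-T_t))$ costs $O(r^3qn^3)$. For the dense term $\cL T_t$, the blocks $A_i$ are the rows of
\[
n^{-2}X_1G_{(1)}\big(X_2^\top V\otimes X_3^\top W\big).
\]
The blocks $B_j$ and $C_k$ are analogous, and the last block is $\avg_iu_i\otimes A_i$. Together they cost $O(nr^3+r^5)$. Each iteration therefore takes $O(K^{65}n^{3/2})$ operations. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
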